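\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\om{\omega}
\def\la{\lambda}
\def\G{\Gamma}
\def\I{\mathrm{i}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\re}{Re}

\title{Kogan faces with negative Ehrhart coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20, 14M15, 05E10}
\keywords{Gelfand--Zetlin polytope, Kogan face, Ehrhart positivity, Schubert variety}

\begin{document}
\begin{abstract}
We show that Kogan faces of Gelfand--Zetlin polytopes need not be Ehrhart positive, even if they
are reduced, that is, correspond to components of the toric degenerations of Schubert varieties.
We construct a reduced face with negative linear Ehrhart coefficient for the weight $\rho$ of
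$GL_n$ whenever $n\ge207$.
For large $n$, we also obtain reduced counterexamples for all fundamental weights $\om_k$ with
$3\le k\le n-3$.
\end{abstract}
\maketitle

\section{Introduction}
Gelfand--Zetlin polytopes translate questions about flag varieties and representations of $GL_n$
into questions about integer points.
Schubert varieties enter this dictionary through the faces introduced by Kogan \cite{Ko}.
Every Kogan face carries a word in simple reflections, and the face is called {\em reduced} if
its word is reduced.
The reduced faces with a given permutation describe the toric components into which the
corresponding Schubert variety degenerates \cite{KM}, and the integer points in their union
compute the Demazure character \cite{KST}.

A lattice polytope is {\em Ehrhart positive} if its Ehrhart polynomial has no negative
coefficients.
Gelfand--Zetlin polytopes have this property by the Weyl dimension formula.
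Alexandersson and Alhajjar \cite{AA} conjectured it for skew Gelfand--Zetlin polytopes and for
the unions of faces that compute Demazure characters.
They also proposed that it should hold for each single Kogan face.
Recently, Ferroni, Morales and Panova proved positivity for order polytopes of skew shapes
\cite{FMP}.
Building on this, Jochemko and Menon proved it for skew Gelfand--Zetlin polytopes and for those
Kogan faces whose integer points are flagged tableaux \cite{JM}, see also \cite{LS} for a related
positive result.

In the present paper, we answer the question on single Kogan faces in the negative.
Our counterexamples are reduced, and they exist for a wide range of weights.
Namely, if the largest gap $\la_k-\la_{k+1}$ of a dominant weight $\la$ occurs for some $k$
between $7$ and $n-200$, then the Gelfand--Zetlin polytope $GZ(\la)$ has an explicit reduced Kogan
face whose linear Ehrhart coefficient is negative and exponentially large in $n-k$.
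For large $n$ and every fundamental weight $\om_k$ with $3\le k\le n-3$, we find a reduced Kogan
face whose Ehrhart polynomial has a positive real root.
Already in codimension two, the number of such roots can grow linearly with the dimension.

Order polytopes with negative Ehrhart coefficients were found by Stanley and studied by Liu and
Tsuchiya \cite{LT}.
They come from ordinal sums of posets, and the signs are caused by Bernoulli numbers.
Our main family realizes the same mechanism inside a reduced Kogan face.
As in \cite[Section 4]{K}, we count integer points in a face by slicing it over a segment.
Here the slices are products of two Gelfand--Zetlin polytopes of Grassmannians, and the symmetry
between the two factors produces a large integral of constant sign.

The conjecture on Demazure characters \cite[Conjecture 10]{AA} is not decided by our results.
They show, however, that it does not hold component by component.

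In Section \ref{s.main}, we recall Kogan faces, state the results and describe the main family of
examples.
This family is analyzed in Section \ref{s.proof}.
It requires tableaux with at least seven rows, and Section \ref{s.three} gives a different
construction that needs only three.

\section{Main results}\label{s.main}
We begin with a description of Kogan faces in terms of tableaux and state two theorems.
Then we give a simple test for a face to be reduced, and apply it to the main family.

\subsection{Kogan faces}
Let $\la=(\la_1\ge\ldots\ge\la_n)\in\Z^n$ be a dominant weight.
The polytope $GZ(\la)$ has coordinates $x_{i,j}$, where $1\le i\le j<n$, and is defined by the
inequalities
$$x_{i,j+1}\ge x_{i,j}\ge x_{i+1,j+1},\qquad\mbox{where } x_{i,n}:=\la_i.$$
Write $[a,b]$ for the set of integers from $a$ to $b$.
Let $A=(A_1,\ldots,A_n)$ be a collection of sets such that $i\in A_i\subset[i,n]$.
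The {\em Kogan face} $\G_A(\la)\subset GZ(\la)$ is given by the equations
$$x_{i,j-1}=x_{i,j}\quad\mbox{ for all } i \mbox{ and all } j\in[i,n]\setminus A_i.$$
If $\la_n\ge0$, then integer points of $GZ(\la)$ encode semistandard tableaux of shape $\la$
with letters in $[1,n]$: the coordinate $x_{i,j}$ counts the letters $\le j$ in row $i$.
The face $\G_A(\la)$ selects the tableaux whose $i$-th row uses only letters from $A_i$.

Let $s_d=(d~d+1)\in S_n$.
The {\em word} of the face is
$$\underline{w}(A)=\prod_{i=1}^{n}\ \prod_{j\in[i,n]\setminus A_i}s_{j-i},$$
where both products are taken in increasing order.
Up to the order of commuting letters and the symmetry $s_d\mapsto s_{n-d}$, this is the word
used in \cite{KST}.
The face is {\em reduced} if $\underline{w}(A)$ is a reduced word.

Denote by $E_P(t)$ the Ehrhart polynomial of a lattice polytope $P$, and by $\lin f:=f'(0)$ the
linear coefficient of a polynomial $f$.
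We abbreviate $\lin E_P$ to $\lin P$.
As usual, $\om_k=(1^k,0^{n-k})$.

\begin{thm}\label{t.main}
Let $\la$ be a dominant weight with $\la_1>\la_n$.
Suppose that the maximum of the gaps $\la_j-\la_{j+1}$ is attained at some $j=k$ with
$7\le k\le n-200$.
Then $GZ(\la)$ has a reduced Kogan face $\G$ such that
$$\lin\G\le-\frac12\,(\la_k-\la_{k+1})\,e^{(n-k)/3}.$$
\end{thm}
In particular, the theorem applies to $\rho=(n-1,\ldots,1,0)$ for all $n\ge207$.
For fundamental weights, we can say more.

\begin{thm}\label{t.Grass}
{\it (a)} If $n\ge602$ and $7\le k\le n-3$, then $GZ(\om_k)$ has a reduced Kogan face $\G$ such
that $\lin\G<0$ and $E_\G(1/2)<0$.
Moreover, $E_\G$ has at least $2N$ positive real roots and at least $N$ negative coefficients
for some $N>\frac n{150}-4$.

{\it (b)} There exists $n_0$ such that for all $n\ge n_0$ and all $3\le k\le n-3$, the polytope
$GZ(\om_k)$ has a reduced Kogan face $\G$ with $E_\G(1/2)<0$.
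\end{thm}

\begin{remark}
For $k=1$ and $k=n-1$, the polytope $GZ(\om_k)$ is a unimodular simplex, so all its faces are
Ehrhart positive.
We do not decide the cases $k=2$ and $k=n-2$.
The numerical constants above have not been optimized.
\end{remark}

\subsection{Reduced words}\label{ss.cards}
Put $n$ cards in a line, and read $\underline{w}(A)$ from left to right, letting $s_d$ swap the
cards in places $d$ and $d+1$.
The word is reduced iff no two cards are swapped twice.
By {\em step $i$} we mean the part of the word that comes from $A_i$.
Just before step $i$, we say that the card in place $d$ has {\em letter} $d+i-1$.

Let $j<j'$ be consecutive elements of $A_i\cup\{n+1\}$.
They contribute the factor $s_{j+1-i}\,s_{j+2-i}\ldots s_{j'-1-i}$, which is empty if $j'=j+1$.
Hence, step $i$ acts as follows: the card with letter $j$ receives letter $j'$ and
{\em overtakes} the cards with letters strictly between $j$ and $j'$, and the latter keep their
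letters.
In particular, a card whose letter lies in $A_i$ is not overtaken at step $i$.
A card that receives letter $n+1$ is never touched again, and we say that it {\em leaves}.

\begin{lemma}\label{l.reduced}
If no card is overtaken after it has itself overtaken some card, then $\underline{w}(A)$ is
reduced.
\end{lemma}
\begin{proof}
Two cards that are swapped twice must overtake each other in turn.
\end{proof}

\subsection{Examples}\label{ss.family}
Fix integers $m\ge1$ and $k$ with $2m+1\le k<n$, and put $l=n-k$.
Denote by $\G_{k,m}(\la)$ the Kogan face given by
$$A_i=\left\{
\begin{array}{ll}
\{i\}&\mbox{ if } i<k-2m,\\
\{i,i+l\}&\mbox{ if } i=k-m,\\
{[i,i+l]}&\mbox{ if } k-2m\le i\le k \mbox{ and } i\ne k-m,\\
{[i,n]}&\mbox{ if } i>k.
\end{array}
\right.$$
We call row $k-m$ the {\em middle} row.

\begin{lemma}\label{l.family}
The face $\G_{k,m}(\la)$ is reduced.
\end{lemma}
\begin{proof}
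The only card that can overtake another card without leaving is the one that has letter $k-m$
before step $k-m$.
For $k-m<i\le k$, this card has letter $i+l-1\in A_i$ before step $i$, so it is not overtaken.
There are no swaps at steps $i>k$.
Now apply Lemma \ref{l.reduced}.
\end{proof}

\begin{example}\label{e.small}
Let $n=5$, $k=3$ and $m=1$.
Then $\G_{3,1}(\om_3)$ is the facet $x_{2,2}=x_{2,3}$ of $GZ(\om_3)$.
The admissible columns of a tableau form the chain $123<124<125<145<245<345$.
Hence, the Ehrhart polynomial is $\binom{t+5}{5}$, and its linear coefficient is $137/60$.
\end{example}

\begin{example}\label{e.codim2}
Let $k=2m+1$ and $n=2m+4$.
In a tableau of shape $t\om_k$, the letters in row $i$ are automatically at most $i+3$.
Hence, $\G_{k,m}(\om_k)$ is cut out by just two equations
$$x_{m+1,m+1}=x_{m+1,m+2}=x_{m+1,m+3}.$$
It has dimension $6m+1$, while $GZ(\om_k)$ has dimension $6m+3$.
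We will see in Section \ref{ss.proofGrass} that for $m\ge200$ its linear Ehrhart coefficient is
at most $2m-e^{m/3}$, and more than $\frac m{50}-4$ of its Ehrhart coefficients are negative.
\end{example}

\section{Proof of Theorems \ref{t.main} and \ref{t.Grass}(a)}\label{s.proof}
After two general lemmas, we compute the Ehrhart polynomials of the faces $\G_{k,m}(\om_j)$ for
all $j$.
Both theorems then follow from an estimate for these polynomials in the imaginary direction.

\subsection{Preliminaries}
The first lemma reduces the linear coefficient to the case of fundamental weights.

\begin{lemma}\label{l.additive}
For every Kogan face and every dominant weight $\la$, we have
$$\lin\G_A(\la)=\sum_{j=1}^{n-1}(\la_j-\la_{j+1})\lin\G_A(\om_j).$$
\end{lemma}
\begin{proof}
After a translation, we may assume that $\la_n=0$.
Put $a_j=\la_j-\la_{j+1}$.
Clearly, $\G_A(\la)$ contains the Minkowski sum $\sum a_j\G_A(\om_j)$.
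Conversely, let $x\in\G_A(\la)$, and let $x^\tau$ be the array with entry $1$ where
$x_{i,j}>\tau$ and $0$ elsewhere.
Then $x^\tau\in\G_A(\om_j)$ for $\la_{j+1}\le\tau<\la_j$, and $x=\int_0^{\la_1}x^\tau d\tau$.
By convexity, $\G_A(\la)=\sum a_j\G_A(\om_j)$.

By the Bernstein--McMullen theorem \cite{M}, the number of integer points in a Minkowski sum
$\sum a_jP_j$ of lattice polytopes is a polynomial $p(a)$ in $a\in\Z_{\ge0}^{n-1}$.
The linear coefficient of $p(ta)$ depends linearly on $a$.
\end{proof}

For $f,g\in\R[t]$, denote by $f*g$ the polynomial such that
$$(f*g)(t)=\sum_{x=0}^tf(x)g(t-x)\quad\mbox{ for all } t\in\Z_{\ge0}.$$
The next lemma is a version of the Abel--Plana summation formula.

\begin{lemma}\label{l.sum}
{\it (a)} If a real number $t>0$ is not an even integer, then
\begin{multline*}
(f*g)(t)=\sum_{x\in\Z,\ 0\le x<t/2}\bigl(f(x)g(t-x)+f(t-x)g(x)\bigr)\\
-\sin\pi t\int_{\R}\frac{f(\frac t2+\I y)\,g(\frac t2-\I y)}{\cosh2\pi y-\cos\pi t}\,dy.
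\end{multline*}

{\it (b)} If $f(0)=g(0)=1$, then
$$\lin(f*g)=1+\frac{\lin f+\lin g}2
+\pi\int_0^\infty\frac{1-\re\bigl(f(\I y)g(-\I y)\bigr)}{\sinh^2\pi y}\,dy.$$
\end{lemma}
\begin{proof}
For $|\alpha|<1$, put $K_\alpha(y)=\sin\pi\alpha/(\cosh2\pi y+\cos\pi\alpha)$.
We use the classical Fourier integral
$$\int_\R e^{\I zy}K_\alpha(y)\,dy=\frac{\sinh(\alpha z/2)}{\sinh(z/2)}.$$
It says that the identity
\begin{equation}\label{e.kernel}
H\left(\tfrac\alpha2\right)-H\left(-\tfrac\alpha2\right)=
\int_\R\left(H(\I y+\tfrac12)-H(\I y-\tfrac12)\right)K_\alpha(y)\,dy
\end{equation}
holds for $H(u)=e^{zu}$.
Comparing Taylor coefficients in $z$, we get \eqref{e.kernel} for all polynomials $H$.

Put $F_t(u)=f(\frac t2+u)g(\frac t2-u)$, and choose a polynomial $H_t(u)$ in $t$ and $u$ such
that $H_t(u+\frac12)-H_t(u-\frac12)=F_t(u)$.
Then
$$(f*g)(t)=H_t\left(\tfrac{t+1}2\right)-H_t\left(-\tfrac{t+1}2\right)$$
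for nonnegative integers $t$, and hence for all $t$.
Let $N=\lceil t/2\rceil$ and $\alpha=t+1-2N$, so that $|\alpha|<1$.
Telescoping $N$ times at each end, we obtain
$$(f*g)(t)=\sum_{x=0}^{N-1}\left(F_t(x-\tfrac t2)+F_t(\tfrac t2-x)\right)
+H_t\left(\tfrac\alpha2\right)-H_t\left(-\tfrac\alpha2\right).$$
Since $\sin\pi\alpha=-\sin\pi t$ and $\cos\pi\alpha=-\cos\pi t$, part {\it (a)} follows from
\eqref{e.kernel}.

Now let $0<t<2$, so that $\int_\R K_\alpha=\alpha=t-1$.
The imaginary part of $F_t(\I y)$ is odd in $y$.
Hence, under the assumptions of {\it (b)}, part {\it (a)} can be rewritten as
$$(f*g)(t)=f(t)+g(t)+(t-1)F_t(0)
+\sin\pi t\int_\R\frac{F_t(0)-\re F_t(\I y)}{\cosh2\pi y-\cos\pi t}\,dy.$$
The numerator under the integral is a polynomial in $t$ and $y$ divisible by $y^2$, and the
denominator is at least $2\sinh^2\pi y$.
Subtract $1$ from both sides, divide by $t$ and let $t\to0$.
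Dominated convergence yields {\it (b)}.
\end{proof}

\subsection{Slices}
For $a,b\ge0$, put
$$M_{a,b}(t)=\prod_{u=1}^a\prod_{v=1}^b\left(1+\frac t{u+v-1}\right).$$
By MacMahon's formula \cite[Section 7.21]{S}, this is the number of $a\times t$ arrays with
entries in $[0,b]$ that weakly increase along rows and columns.
Equivalently, $M_{a,b}$ is the Ehrhart polynomial of $GZ(\om_a)$ for $GL_{a+b}$.
Each value $h$ of $u+v-1$ occurs at most $h$ times, so
\begin{equation}\label{e.lin}
0\le\lin M_{a,b}\le a+b-1\quad\mbox{ whenever } a+b\ge1.
\end{equation}

\begin{lemma}\label{l.slices}
Let $l=n-k$.
The Ehrhart polynomial of $\G_{k,m}(\om_j)$ equals
$$\left\{
\begin{array}{ll}
1&\mbox{ if } j<k-2m,\\
M_{a,l}&\mbox{ if } j=k-2m-1+a, \quad 1\le a\le m,\\
M_{a,l}*M_{m,l}&\mbox{ if } j=k-m+a, \quad 0\le a\le m,\\
M_{j-k+m,\,n-j}&\mbox{ if } k<j<n.
\end{array}
\right.$$
\end{lemma}
\begin{proof}
Take a tableau of shape $t\om_j$, and subtract $i$ from all letters in row $i$ for every $i$.
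We get a $j\times t$ array that weakly increases along rows and columns, with the entries of row
$i$ in $A_i-i$.
Its rows $i<k-2m$ are zero.
This proves the first two cases.

In the third case, the middle row consists of $x$ zeros followed by $t-x$ entries equal to $l$.
Consider the slice with a fixed $x\in[0,t]$.
All entries above the zeros are zero, and all entries below the $l$'s are equal to $l$.
There remain an $m\times(t-x)$ array above the middle row and an $a\times x$ array below it.
Both have entries in $[0,l]$, and they are independent of each other.
Hence, the slice contains $M_{a,l}(x)M_{m,l}(t-x)$ integer points.

In the last case, the entries of row $j$, and hence all entries, are at most $n-j<l$.
It follows that the middle row and all rows above it are zero.
The other $j-k+m$ rows form an arbitrary weakly increasing array with entries in $[0,n-j]$.
\end{proof}

In particular, for $f=M_{m,l}$ Lemmas \ref{l.sum} and \ref{l.slices} give
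\begin{equation}\label{e.main}
\lin\G_{k,m}(\om_k)=1+\lin f-\pi\int_0^\infty\frac{|f(\I y)|^2-1}{\sinh^2\pi y}\,dy,
\end{equation}
and the integrand is nonnegative.

\begin{remark}
For $j\ge1$, we have $\pi\int_0^\infty y^{2j}\sinh^{-2}(\pi y)\,dy=|B_{2j}|$, where $B_{2j}$ is
the Bernoulli number.
This turns \eqref{e.main} into a finite sum.
In Example \ref{e.small}, we have $|f(\I y)|^2=(1+y^2)(1+y^2/4)$, and the sum is
$1+\frac32-\frac54\cdot\frac16-\frac14\cdot\frac1{30}=\frac{137}{60}$.
\end{remark}

For large $l$, each of the first few rows of the $m\times l$ rectangle contributes roughly
$e^{\pi y}$ to $|f(\I y)|^2$, while $\sinh^2\pi y$ grows as $e^{2\pi y}$.
So three rows should suffice to make the integral large.
Here is a precise statement.

\begin{lemma}\label{l.growth}
Let $f=M_{m,l}$, where $m,l\ge3$, and let $L=\max\{m,l\}$.
If $0\le\tau\le\frac L{50}-3$ and $|y|\ge\frac L2$, then
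$$|f(\tau+\I y)|^2\ge f(\tau)^2\,e^{(\pi+\frac13)L}.$$
In particular, if $L\ge150$, then
\begin{equation}\label{e.tail}
\pi\int_{L/2}^\infty\frac{|f(\I y)|^2}{\sinh^2\pi y}\,dy\ge2e^{L/3}.
\end{equation}
\end{lemma}
\begin{proof}
Since $M_{m,l}=M_{l,m}$, we may assume that $l=L$.
We have
$$\frac{|f(\tau+\I y)|^2}{f(\tau)^2}=\prod_{u,v}\left(1+\frac{y^2}{(u+v-1+\tau)^2}\right)
\ge\prod_{v=1}^L\left(1+\frac{L^2}{4(v+2+\tau)^2}\right)^3,$$
where we kept only the factors with $u\le3$.
The logarithm of the last product is at least
$$3\int_{\tau+3}^{L+\tau+3}\log\left(1+\frac{L^2}{4v^2}\right)dv\ge
3L\int_{1/50}^1\log\left(1+\frac1{4v^2}\right)dv.$$
The integrand on the right has the primitive $v\log(1+\frac1{4v^2})+\arctan2v$, so the integral
equals $1.1615\ldots$.
It remains to note that $3\cdot1.16>\pi+\frac13$.
To get \eqref{e.tail}, put $\tau=0$ and use that $\sinh^{-2}\pi y\ge4e^{-2\pi y}$.
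\end{proof}

\subsection{Proof of Theorem \ref{t.Grass}(a)}\label{ss.proofGrass}
Put $m=\lfloor\frac{k-1}2\rfloor$, $l=n-k$ and $L=\max\{m,l\}$.
Then $m,l\ge3$ and $3L\ge2m+l\ge n-2$, so $L\ge200$.
Take $\G=\G_{k,m}(\om_k)$ and $f=M_{m,l}$.
The face $\G$ is reduced by Lemma \ref{l.family}, and $E_\G=f*f$ by Lemma \ref{l.slices}.
The estimates below use only that $m,l\ge3$ and $L\ge200$, so they also cover Example
\ref{e.codim2}.

For $y\ge L/2$, we have $|f(\I y)|^2-1\ge\frac12|f(\I y)|^2$.
Hence, \eqref{e.lin}, \eqref{e.main} and \eqref{e.tail} yield
$$\lin\G\le2L-e^{L/3}<0.$$

Let $s$ be an integer such that $0\le s\le\frac L{50}-\frac{13}4$.
Put $t=2s+\frac12$ and $\tau=\frac t2$.
By Lemma \ref{l.sum}{\it (a)},
$$E_\G(t)=2\sum_{x=0}^sf(x)f(t-x)-\int_\R\frac{|f(\tau+\I y)|^2}{\cosh2\pi y}\,dy.$$
Applying the inequality between the arithmetic and geometric means to each linear factor of $f$,
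we get $f(x)f(t-x)\le f(\tau)^2$.
Restrict the integral to $|y|\ge L/2$, and use Lemma \ref{l.growth} together with
$\cosh2\pi y\le e^{2\pi|y|}$.
This gives
$$E_\G(t)\le f(\tau)^2\left(2(s+1)-\frac{e^{L/3}}\pi\right)<0.$$
Since $E_\G$ is positive at nonnegative integers, it has at least two roots between $2s$ and
$2s+1$.
The number $N$ of admissible values of $s$ is positive, and
$N>\frac L{50}-\frac{13}4>\frac n{150}-4$.
By Descartes' rule of signs, the coefficients of $E_\G$ change sign at least $2N$ times.
Each negative coefficient takes part in at most two sign changes, so at least $N$ coefficients
are negative.
\qed

\subsection{Proof of Theorem \ref{t.main}}
Take $\G=\G_{k,3}(\la)$, which is reduced by Lemma \ref{l.family}.
Put $l=n-k\ge200$, $f_a=M_{a,l}$ and
$$b_j=\frac{\la_j-\la_{j+1}}{\la_k-\la_{k+1}}.$$
Then $0\le b_j\le1$ and $b_k=1$.
We combine Lemmas \ref{l.additive}, \ref{l.sum}{\it (b)} and \ref{l.slices}.
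The second and the fourth cases of Lemma \ref{l.slices} account for $l+2$ values of $j$, and each
of them contributes at most $l+2$ by \eqref{e.lin}.
The third case accounts for four values of $j$, and for each of them the terms outside of the
integral contribute at most $l+3$.
Since $(l+2)^2+4(l+3)=(l+4)^2$, we get
\begin{equation}\label{e.total}
\frac{\lin\G}{\la_k-\la_{k+1}}\le(l+4)^2+\pi\int_0^\infty\frac{R(y)}{\sinh^2\pi y}\,dy,
\end{equation}
where
$$R(y)=\sum_{a=0}^3b_{k-3+a}\bigl(1-\re G_a(y)\bigr),\qquad G_a(y)=f_a(\I y)f_3(-\I y).$$

First, let $0\le y\le5$.
The polynomial $G_a$ is a product of at most $6l$ factors of the form $1\pm\I y/h$ with $h\ge1$.
Each factor has modulus at least $1$, and its derivative has modulus at most $1$.
Hence, $|G_a''(y)|\le36l^2|G_a(y)|$.
Moreover,
$$|G_a(y)|\le|f_3(\I y)|^2\le\prod_{h=1}^\infty\left(1+\frac{y^2}{h^2}\right)^3
=\left(\frac{\sinh\pi y}{\pi y}\right)^3\le e^{15\pi}.$$
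Since $\re G_a$ is even and $G_a(0)=1$, Taylor's formula gives $R(y)\le72e^{15\pi}l^2y^2$.
We have $\pi\int_0^\infty y^2\sinh^{-2}(\pi y)\,dy=\frac16$, so this range of $y$ contributes at
most $12e^{15\pi}l^2$ to \eqref{e.total}.

Now let $y\ge5$.
Then
$$\frac{|f_3(\I y)|^2}{|f_2(\I y)|^2}=\prod_{h=3}^{l+2}\left(1+\frac{y^2}{h^2}\right)
\ge\prod_{h=3}^7\left(1+\frac{25}{h^2}\right)>36.$$
Hence, $1\le|f_a(\I y)|\le\frac16|f_3(\I y)|$ for $a=0,1,2$.
Using that $b_k=1$, we obtain
$$R(y)\le4+\frac12|f_3(\I y)|^2-|f_3(\I y)|^2\le-\frac13|f_3(\I y)|^2.$$
By \eqref{e.tail}, this range of $y$ contributes at most $-\frac23e^{l/3}$.

Altogether, the left hand side of \eqref{e.total} is at most $13e^{15\pi}l^2-\frac23e^{l/3}$.
This does not exceed $-\frac12e^{l/3}$ provided that $78e^{15\pi}l^2\le e^{l/3}$.
For $l=200$, the logarithms of the two sides are $62.07\ldots$ and $66.66\ldots$, and
$e^{l/3}/l^2$ increases for $l\ge200$.
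\qed

\section{Faces with three rows}\label{s.three}
We now prove Theorem \ref{t.Grass}{\it (b)}.
The main case is $k=3$.
We define a family of reduced faces with two parameters, compute a limit of their Ehrhart
polynomials at $t=1/2$, and show that this limit can be negative.

\subsection{Construction}
Fix $l,r\ge1$ and $n\ge r+6l+15$.
Split $[r+4,r+6l+15]$ into consecutive segments
$$C_1<D_1<C_2<D_2<\ldots<C_6<D_6,\qquad |C_p|=2,\quad|D_p|=l,$$
and put $C=C_1\cup\ldots\cup C_6$.
Define
\begin{gather*}
A_1=\{1\}\cup C\cup D_1\cup D_4,\qquad A_2=\{2\}\cup C\cup D_2\cup D_5,\\
A_3=[3,r+3]\cup C\cup D_3\cup D_6,
\end{gather*}
and $A_i=[i,n]$ for $i>3$.
The Ehrhart polynomial of $\G_A(\om_3)$ does not depend on $n$, and we denote it by $E_{l,r}$.

This face is reduced by Lemma \ref{l.reduced}.
Indeed, swaps occur only at steps $1$, $2$ and $3$.
A card that overtakes another card either leaves or receives the first letter of some $C_p$.
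In the latter case, its letter lies in $C_p$ before each of the (at most two) remaining steps
with swaps, so it is not overtaken.

\subsection{Passing to the limit}
Put
$$h_j=\sum_{j\ge x_1\ge x_2\ge x_3\ge0}\ \prod_{i=1}^3\frac1{x_i!\,(j-x_i)!},\qquad
H(z)=\sum_{j\ge0}h_jz^j.$$
Consider entire functions $G(z)=\sum g_jz^j$ such that $j!^3|g_j|$ grows at most exponentially.
They form a ring, which contains $H$.
For such $G$ and for $c>0$, define
$$T_c(G)=\sum_{j\ge1}g_j(-c)^j\,\Gamma\left(j-\tfrac12\right)
=\int_0^\infty\bigl(G(-cu)-G(0)\bigr)u^{-3/2}e^{-u}du.$$
Here and in the next two lemmas, $\Gamma$ denotes the gamma function.

\begin{lemma}\label{l.limit}
Fix $c>0$, and let $r=\lceil l^3/c\rceil$.
Then
$$\lim_{l\to\infty}\ E_{l,r}\left(\tfrac12\right)\Big/\binom{r+\frac12}{r}
=1-\frac{T_c(H)}{2\sqrt\pi}.$$
\end{lemma}
\begin{proof}
A tableau of shape $t\om_3$ is a weakly increasing sequence of $t$ columns, where columns are
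compared entrywise.
The admissible columns whose third letter is at most $r+3$ are $(1,2,3),\ldots,(1,2,r+3)$.
They form a chain of $r+1$ elements that lies below all other admissible columns.
Let $d_j$ be the number of $j$-element chains among those other columns.
Choosing such a chain and then the multiplicities of all columns, we get the identity of
polynomials $E_{l,r}(t)=\sum_jd_j\binom{t+r}{j+r}$, that is,
\begin{equation}\label{e.Newton}
E_{l,r}(t)\Big/\binom{t+r}r=\sum_{j\ge0}d_j\,\frac{t(t-1)\cdots(t-j+1)}{(r+1)\cdots(r+j)}.
\end{equation}

We claim that $d_j/l^{3j}\to h_j$ for every fixed $j$.
Regard a chain as a tableau with $j$ columns.
Only $O(l^{3j-1})$ of these tableaux repeat a letter or use a letter outside of
$D_1\cup\ldots\cup D_6$.
In any other tableau, row $i$ consists of $x_i$ distinct letters from $D_i$ and $j-x_i$ distinct
letters from $D_{i+3}$.
Such rows form a semistandard tableau iff $x_1\ge x_2\ge x_3$.
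They can be chosen in $\prod_i\binom l{x_i}\binom l{j-x_i}$ ways, which proves the claim.

In a chain counted by $d_j$, each row uses an alphabet of at most $2l+13$ letters.
Hence, $d_j=0$ for $j>6l+37$, and for all other $j$ we have
$$d_j\le\binom{j+2l+12}j^3\le\frac{(57l)^{3j}}{j!^3}.$$
For $t=\frac12$, the $j$-th term of \eqref{e.Newton} is therefore bounded in absolute value by
$(57^3c)^j/j!^2$, so we can pass to the limit termwise.
It remains to use that for $j\ge1$
$$\tfrac12\left(\tfrac12-1\right)\cdots\left(\tfrac12-j+1\right)
=-\frac{(-1)^j\,\Gamma(j-\frac12)}{2\sqrt\pi}.\qedhere$$
\end{proof}

\begin{lemma}\label{l.unbounded}
There exists $c>0$ such that $T_c(H)>2\sqrt\pi$.
\end{lemma}
\begin{proof}
Put $\psi(z)=\sum_{j\ge0}z^j/j!^3$.
The number $h_j$ is the complete symmetric polynomial of degree three in the numbers
$1/(x!(j-x)!)$, where $x\in[0,j]$.
Hence, $h_j=\frac16p_1^3+\frac12p_1p_2+\frac13p_3$, where the power sums are
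$$p_1=\frac{2^j}{j!},\qquad p_2=\frac1{j!^2}\binom{2j}j,\qquad p_3=[z^j]\,\psi(z)^2.$$
Since $2^j\binom{2j}j=\frac1\pi\int_0^\pi(8\cos^2\theta)^jd\theta$, we obtain
\begin{equation}\label{e.H}
H(z)=\frac16\psi(8z)+\frac1{2\pi}\int_0^\pi\psi(8z\cos^2\theta)\,d\theta+\frac13\psi(z)^2.
\end{equation}

The terms that are linear in $\psi$ contribute little to $T_c(H)$.
Indeed, for $j\ge1$ the beta integral gives
$$\frac{\Gamma(j-\frac12)}{j!}=\frac2{\sqrt\pi}\int_0^1v^{j-3/2}(1-v)^{1/2}dv.$$
Therefore,
$$T_c(\psi)=\frac2{\sqrt\pi}\int_0^1\bigl(J_0(2\sqrt{cv})-1\bigr)v^{-3/2}(1-v)^{1/2}dv,$$
where $J_0(2\sqrt x)=\sum_j(-x)^j/j!^2=\frac1\pi\int_0^\pi\cos(2\sqrt x\sin\theta)\,d\theta$ is
the Bessel function.
We have $|J_0(2\sqrt x)-1|\le x$ for $x\ge0$, so $|T_c(\psi)|\le\sqrt\pi\,c$ for all $c>0$.

Substitute $\psi^2=(\psi-1)^2+2\psi-1$ into \eqref{e.H}.
The square makes a nonnegative contribution to the integrand of $T_c(H)$, and
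$u^{-3/2}e^{-u}\ge e^{-1}$ for $0<u\le1$.
The remaining terms contribute at least
$-(\frac86+\frac82+\frac23)\sqrt\pi\,c=-6\sqrt\pi\,c$.
Hence,
$$T_c(H)\ge c\left(\frac{Q(c)}{3e}-6\sqrt\pi\right),\quad\mbox{ where }\quad
Q(z)=\frac1z\int_0^1\bigl(\psi(-zu)-1\bigr)^2du.$$
The function $Q(z)=z/3+O(z^2)$ is entire and nonconstant.
Its order is at most $1/3$ because $|\psi(z)|\le\exp(3|z|^{1/3})$.
By the Phragm\'en--Lindel\"of principle, a nonconstant entire function of order less than $1/2$
is unbounded on every ray.
Since $Q(c)\ge0$ for $c>0$, it takes arbitrarily large values for $c\ge1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Grass}(b)]
By Lemmas \ref{l.limit} and \ref{l.unbounded}, we can fix $l$ and $r$ such that
$E_{l,r}(1/2)<0$.
This settles the case $k=3$ for all $n\ge n_1:=r+6l+15$.

Let $4\le k\le6$ and $n\ge n_1+3$.
Take the collection $A$ constructed above for $GL_{n-k+3}$.
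Put $A_i'=\{i\}$ for $i\le k-3$, and $A'_{i+k-3}=A_i+(k-3)$ for $i\ge1$.
Every card that overtakes during the first $k-3$ steps leaves at once, so $\G_{A'}(\om_k)$ is
reduced by the same argument as before.
Deleting the first $k-3$ rows of a tableau shows that its Ehrhart polynomial is again $E_{l,r}$.

Finally, the case $7\le k\le n-3$ is covered by Theorem \ref{t.Grass}{\it (a)}.
Thus, we can take $n_0=\max\{602,n_1+3\}$.
\end{proof}

\end{document}
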